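\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Scattering on both sides of the long-range threshold]{Large-Data Scattering on Both Sides of the Long-Range Threshold for One-Dimensional Nonlinear Schr\"odinger Equations}
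\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We treat the defocusing equation
\[
\ii\partial_tu_\delta=-\partial_x^2u_\delta+\abs{u_\delta}^{2+\delta}u_\delta
\]
for both signs of $\delta$. For data of arbitrary size in $H^{0,1}(\R)$, we prove $t^{-1/2}$ decay and modified scattering uniformly for $\abs\delta\le\delta_0$, where $\delta_0>0$ depends only on the size of the data. For small data, every $\delta_0<2/9$ is allowed. Fixed subcubic powers are therefore covered, with no analyticity or non-vanishing assumption. We also expand the coefficient of the nonlinear phase to second order in $\delta$. This extends the joint-limit formula of Cho and Lee from small data and $\delta\to0^+$ to large data and $\delta\to0$, with explicit errors in $L^2$ and $L^\infty$. On the subcubic side, the second-order coefficient enters the phase at the additional scale $t^{\abs\delta/2}\sim\abs\delta^{-1}$.
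\end{abstract}

\maketitle

\section{Introduction and history}

This paper concerns the initial value problem
\begin{equation}\label{eq:nls}
\begin{cases}
\ii\partial_tu_\delta=-\partial_x^2u_\delta+\kappa\abs{u_\delta}^{2+\delta}u_\delta,\\
u_\delta(0)=u_{\mathrm{in}},
\end{cases}
\end{equation}
on the line. Here $\kappa=\pm1$, the datum satisfies $u_{\mathrm{in}},xu_{\mathrm{in}}\in L^2$ and does not depend on $\delta$, and $\delta$ may have either sign. We are mainly interested in the defocusing case $\kappa=+1$.

The cubic power $\delta=0$ separates two kinds of behavior. Localized defocusing solutions are asymptotically free for $\delta>0$ \cite{TY}, and nontrivial ones are not for $\delta\le0$ \cite{Barab}. At $\delta=0$, small solutions scatter after a logarithmic phase correction \cite{Ozawa,HN,IT}. Deift and Zhou removed the smallness condition for the defocusing cubic equation by inverse scattering \cite{DZ}, and also treated small short-range perturbations of that equation \cite{DZpert}.

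Much less is known for $\delta<0$. Hayashi, Kaikina and Naumkin \cite{HKN} obtained explicit asymptotics for $-1<\delta<0$, for small analytic data obeying a pointwise lower bound. Two recent papers solve the final-state problem, in which the asymptotic profile is prescribed. Shen and Wu \cite{SW1} cover all subcritical powers for small, analytic, non-vanishing profiles. Kawamoto and Mizutani \cite{KM2} cover large profiles of finite regularity when $\kappa=+1$ and $4/\sqrt7-2<\delta<0$. To our knowledge, neither $t^{-1/2}$ decay nor modified scattering was known, at any $\delta<0$, for all small initial data in a weighted Sobolev space.

The dependence of the flow on the power has been studied by Carles, Chauleur and Ferriere \cite{CCF}. The work closest to ours is that of Cho and Lee \cite{CL}, who described the joint limit $\delta\to0^+$, $t\to\infty$ by means of the clock
\begin{equation}\label{eq:clock}
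P_\delta(t):=\int_1^ts^{-1-\delta/2}\dd s
=\begin{cases}\frac2\delta(1-t^{-\delta/2}),&\delta\ne0,\\ \log t,&\delta=0.\end{cases}
\end{equation}
For small data and either sign of $\kappa$, they proved that in this limit
\begin{equation}\label{eq:CL}
u_\delta(t,x)=\frac{\ee^{\ii x^2/4t}}{\sqrt{2t}}\,W_0(v)
\exp\Bigl\{-\ii\kappa P_\delta(t)\Bigl(\tfrac12\abs{W_0(v)}^2+\delta c^{(1)}(v)\Bigr)\Bigr\}+o_{L^2_x}(1),
\qquad v=\frac x{2t}.
\end{equation}
Here $W_0$ is the cubic profile and $c^{(1)}$ is given by \eqref{eq:c1} below. From \eqref{eq:CL} they derived three regimes, governed by $\delta\log t$, and a hierarchy of time scales within the first one.

We improve this result in three respects.
\begin{enumerate}
\item For $\kappa=+1$ we pass to the long-range side $\delta<0$, globally in time. For small data, every fixed power $\abs u^pu$ with $16/9<p<2$ is included.
\item For $\kappa=+1$ we remove the smallness of the data, on an interval $\abs\delta\le\delta_0$ determined by their size.
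\item We replace $o(1)$ by explicit bounds, add pointwise asymptotics, and obtain the next term of the phase. This part also applies to the small focusing solutions of \cite{CL}.
\end{enumerate}
The precise statements are Theorems~\ref{thm:scattering} and~\ref{thm:joint}.

\subsection{Analytic ingredients and organization}

The Galilean derivative of a solution satisfies the linearized equation. If $\abs{u_\delta}\le Mt^{-1/2}$, Gr\"onwall's inequality bounds its $L^2$ norm by $\exp(CM^{2+\delta}P_\delta(t))$. This is adequate only when $M$ is small and $\delta\ge0$. Our main estimate, Proposition~\ref{prop:linear}, replaces the exponential by $C_M(1+P_\delta(t))$.

The estimate builds on several earlier ideas. At $\delta=0$, Banica and Vega \cite{BV} observed slow growth of the linearized flow around constant amplitudes. Shen and Wu \cite{SW2} proved a backward bound with an arbitrarily small power loss around a prescribed profile, at the critical power and for both signs. The quadratic form we use is the principal part of the modified energy of Kawamoto and Mizutani \cite{KM1,KM2}, which controls $H^1$ perturbations of a prescribed profile. Here the linearized solution lies only in $L^2$, and the background is the unknown solution. We therefore evaluate the form on a smoothed function, in the spirit of the $I$-method \cite{CKSTT}. The smoothing operator is a time-dependent first-order resolvent, chosen so that the non-integrable terms in the energy identity either cancel or have a favorable sign.

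For large data we use the theorem of Deift and Zhou once, to find a time at which a bootstrap can start. The small-data results make no use of integrability. The self-similar variables and the conjugation by a small propagator follow \cite{HN,CL}.

Section~\ref{sec:results} states the results, and Section~\ref{sec:prelim} collects elementary estimates. Sections~\ref{sec:linear} and~\ref{sec:profile} prove decay and construct the profiles. Section~\ref{sec:expansion} expands them in the exponent, Section~\ref{sec:transition} inserts the expansion into the phase, and Section~\ref{sec:proofs} concludes.

\section{Main results}\label{sec:results}

\subsection{Notation and function spaces}

We write $\norm\cdot_r$ for the norm of $L^r(\R)$, and set
\[
\norm u_{H^{0,1}}:=\norm u_2+\norm{xu}_2,\qquad Y:=L^2\cap L^\infty.
\]
We identify $\C$ with $\R^2$, with $z\cdot h:=\operatorname{Re}(\bar zh)$ and $\ip fh:=\int f\cdot h$. The letter $D$ denotes real differentiation in $z\in\C$. Throughout,
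\[
0<\delta_*<\tfrac29,\qquad \alpha:=\tfrac12\delta_*<\tfrac19,\qquad \abs\delta\le\delta_*,\qquad
p:=2+\delta,\qquad \gamma:=-\tfrac12\delta,\qquad F_\delta(z):=\abs z^pz.
\]
The function $u_\delta\in C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^\infty_x$ is the global solution of \eqref{eq:nls}. In particular, $u_0$ is the cubic solution. Define
\[
(\cU(t)f)(x):=(2t)^{-1/2}\ee^{\ii x^2/4t}f\Bigl(\frac x{2t}\Bigr),\qquad
a_\delta(t):=\cU(t)^{-1}u_\delta(t),\qquad J:=2t\partial_x-\ii x.
\]
The map $\cU(t)$ is unitary on $L^2$, multiplies $L^\infty$ norms by $(2t)^{-1/2}$, and satisfies $J\cU(t)=\cU(t)\partial_v$. We often use $\norm f_\infty^2\le\norm f_2\norm{f'}_2$. To treat $L^2$ and $L^\infty$ together, put $\vartheta_2:=1/2$ and $\vartheta_\infty:=1/4$.

\subsection{The two-sided clock}

Set $Q_\delta:=1+P_\delta$ and $\gamma_+:=\max\{\gamma,0\}$. The truncated clocks of \cite{CL} are
\[
P^{(m)}_\delta(t):=\sum_{j=0}^m\frac{\gamma^j(\log t)^{j+1}}{(j+1)!}.
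\]

\begin{proposition}\label{prop:clock}
If $\abs\gamma\le\beta$, $0<\beta\le1$, and $1\le t\le s$, then
\begin{gather}
t^\gamma\le Q_\delta(t)\le\min\bigl\{\beta^{-1}t^\beta,\ t^{\gamma_+}(1+\log t)\bigr\},\qquad
Q_\delta(s)\le Q_\delta(t)Q_\delta(s/t),\label{eq:Q}\\
\abs{P_\delta(t)-P_\delta^{(m)}(t)}\le t^{\gamma_+}\abs\delta^{m+1}(\log t)^{m+2}.\label{eq:taylor}
\end{gather}
\end{proposition}

\begin{proof}
The upper bounds for $Q_\delta(t)$ follow from \eqref{eq:clock}. The rest of \eqref{eq:Q} follows from $t^\gamma=1+\gamma P_\delta(t)$ and $P_\delta(s)=P_\delta(t)+t^\gamma P_\delta(s/t)$. For \eqref{eq:taylor}, expand the integrand in $P_\delta(t)=\int_0^{\log t}\ee^{\gamma\sigma}\dd\sigma$.
\end{proof}

\subsection{Main physical-space theorems}

\begin{theorem}\label{thm:scattering}
Let $\kappa=+1$ and $0<\delta_*<2/9$. There is $\varepsilon_0>0$, and for every $R>0$ there are $\delta_0\in(0,\delta_*]$ and $C>0$, with
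\[
\delta_0=\delta_*\quad\text{if }R\le\varepsilon_0,
\]
for which the following is true. If $\norm{u_{\mathrm{in}}}_{H^{0,1}}\le R$ and $\abs\delta\le\delta_0$, then for all $t\ge1$,
\begin{equation}\label{eq:main-decay}
\norm{u_\delta(t)}_\infty\le Ct^{-1/2},\qquad \norm{Ju_\delta(t)}_2\le CQ_\delta(t).
\end{equation}
Moreover, there is a unique $W_\delta\in Y$ such that, with $c_\delta:=2^{-1-\delta/2}\abs{W_\delta}^{2+\delta}$,
\begin{align}
\bigl\lVert u_\delta(t)-\cU(t)\bigl[\ee^{-\ii P_\delta(t)c_\delta}W_\delta\bigr]\bigr\rVert_2&\le Ct^{-1/2}Q_\delta(t)^2,\label{eq:main-L2}\\
\bigl\lVert u_\delta(t)-\cU(t)\bigl[\ee^{-\ii P_\delta(t)c_\delta}W_\delta\bigr]\bigr\rVert_\infty&\le Ct^{-3/4}Q_\delta(t)^2.\label{eq:main-Linf}
\end{align}
\end{theorem}

Since $Q_\delta(t)^2\le Ct^{\delta_*}$ and $\delta_*<1/4$, both errors are smaller than the leading term by a power of $t$, uniformly in $\delta$.

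The second theorem holds in two settings, each with its interval $\cI$ of exponents:
\begin{itemize}
\item[(D)] $\kappa=+1$, $\norm{u_{\mathrm{in}}}_{H^{0,1}}\le R$ with $R$ arbitrary, and $\cI=[-\delta_0,\delta_0]$;
\item[(F)] $\kappa=-1$, $\norm{u_{\mathrm{in}}}_{H^{0,1}}\le R\le\varepsilon_0$, and $\cI=[0,\delta_0]$ with $\delta_0=\delta_*$.
\end{itemize}

\begin{theorem}\label{thm:joint}
If $\varepsilon_0$ is sufficiently small, the following holds in settings {\rm(D)} and {\rm(F)}. There are $W_0,\dot W_0\in Y$, namely the cubic profile and the derivative of the profile at $\delta=0$, and a real function $c^{(2)}\in L^2$, with these properties. Put
\begin{equation}\label{eq:c1}
c^{(1)}:=\operatorname{Re}(\overline{W_0}\dot W_0)+\tfrac12\abs{W_0}^2\bigl(\log\abs{W_0}-\tfrac12\log2\bigr)
\end{equation}
and
\[
\Psi_\delta(t):=W_0\exp\bigl\{-\ii\kappa P_\delta(t)\bigl(\tfrac12\abs{W_0}^2+\delta c^{(1)}\bigr)\bigr\}.
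\]
Then for all $\delta\in\cI$ and $t\ge1$,
\begin{align}
\norm{u_\delta(t)-\cU(t)\Psi_\delta(t)}_2&\le C\bigl(t^{-1/4}+\abs\delta+\delta^2P_\delta(t)\bigr),\label{eq:joint1}\\
t^{1/2}\norm{u_\delta(t)-\cU(t)\Psi_\delta(t)}_\infty&\le C\bigl(t^{-1/36}+\abs\delta+\abs\delta^{5/4}P_\delta(t)\bigr),\label{eq:joint2}\\
\bigl\lVert u_\delta(t)-\cU(t)\bigl[\ee^{-\ii\kappa\delta^2P_\delta(t)c^{(2)}}\Psi_\delta(t)\bigr]\bigr\rVert_2&\le C\bigl(t^{-1/4}+\abs\delta+\abs\delta^{5/2}P_\delta(t)\bigr).\label{eq:joint3}
\end{align}
The constant depends only on $R$ and $\delta_*$.
\end{theorem}

Here and below, products such as $\abs z^2\log\abs z$ are given the value zero at $z=0$.

\begin{corollary}\label{cor:regimes}
In either setting, let $\delta_n\in\cI$, $\delta_n\to0$, $t_n\to\infty$, and $\lambda_n:=\delta_n\log t_n$.
\begin{enumerate}
\item[(i)] If $\abs{\delta_n}\ee^{-\lambda_n/2}\to0$, then
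\[
u_{\delta_n}(t_n)=\cU(t_n)\Bigl[W_0\exp\Bigl\{-\ii\kappa\Bigl(\tfrac12P_{\delta_n}(t_n)\abs{W_0}^2+2(1-\ee^{-\lambda_n/2})c^{(1)}\Bigr)\Bigr\}\Bigr]+o_{L^2}(1).
\]
If $\lambda_n$ converges in $(-\infty,+\infty]$, the factor $1-\ee^{-\lambda_n/2}$ in front of $c^{(1)}$ may be replaced by its limit.
\item[(ii)] If $\abs{\delta_n}^{m+1}(\log t_n)^{m+2}\to0$ for an integer $m\ge0$, then
\[
u_{\delta_n}(t_n)=\cU(t_n)\bigl[W_0\exp\bigl\{-\tfrac{\ii\kappa}2P^{(m)}_{\delta_n}(t_n)\abs{W_0}^2\bigr\}\bigr]+o_{L^2}(1).
\]
\item[(iii)] In setting {\rm(D)}, if $\delta_n<0$ and $\abs{\delta_n}\ee^{-\lambda_n/2}\to\tau\in(0,\infty)$, then
\[
u_{\delta_n}(t_n)=\cU(t_n)\bigl[\ee^{-2\ii\tau c^{(2)}}\Psi_{\delta_n}(t_n)\bigr]+o_{L^2}(1).
\]
\end{enumerate}
\end{corollary}

\subsection{Interpretation of the regimes}

For $\delta\ge0$ one has $\delta P_\delta\le2$. The error in \eqref{eq:joint1} is then $O(t^{-1/4}+\delta)$, and the hypothesis of (i) is automatic. Parts (i) and (ii), restricted to small data and $\delta_n>0$, are the two main asymptotic formulas of \cite{CL}. That paper expresses $c^{(1)}$ through an auxiliary profile $Z_\delta$ with $\abs{Z_\delta}=\abs{W_\delta}$, which gives the same function.

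For $\delta<0$ the clock does not saturate. Formula \eqref{eq:CL} persists while $t^{\abs\delta/2}\ll\abs\delta^{-1}$, and part (iii) describes the end of that range. Estimate \eqref{eq:joint3} remains effective while $t^{\abs\delta/2}\ll\abs\delta^{-3/2}$. Theorem~\ref{thm:scattering}, which keeps the exact coefficient $c_\delta$, applies at all times.

Solitons exclude an analogue of Theorem~\ref{thm:scattering} for all large focusing data. We make no assertion for $\kappa=-1$ and $\delta<0$. The number $2/9$ comes from the proof and is not claimed to be optimal, and we do not know whether $\delta_0$ must shrink as $R$ grows.

\subsection{Uniform asymptotics}

Let $\eta\in(0,\alpha]$ be a small parameter, to be fixed in Section~\ref{sec:expansion} in terms of $\delta_*$ alone. Define
\[
k(t):=Q_\delta(t)\quad\text{in setting (D)},\qquad k(t):=t^\eta\quad\text{in setting (F)}.
\]

\begin{proposition}\label{prop:uniform}
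One can choose $\varepsilon_0=\varepsilon_0(\delta_*,\eta)>0$ and $\delta_0>0$, with $\delta_0=\delta_*$ for $R\le\varepsilon_0$, so that in both settings
\begin{equation}\label{eq:apriori}
\norm{a_\delta(t)}_Y\le C,\qquad \norm{\partial_va_\delta(t)}_2\le Ck(t),\qquad \delta\in\cI,\quad t\ge1.
\end{equation}
Furthermore, there are $W_\delta$, uniformly bounded in $Y$, such that with $c_\delta=2^{-p/2}\abs{W_\delta}^p$,
\begin{equation}\label{eq:profile}
\norm{a_\delta(t)-\ee^{-\ii\kappa P_\delta(t)c_\delta}W_\delta}_r\le Ct^{-\vartheta_r}k(t)^2,\qquad r\in\{2,\infty\}.
\end{equation}
The numbers $\delta_0$ and $C$ depend only on $R$, $\delta_*$ and $\eta$.
\end{proposition}

\subsection{Expansion of the profiles}

\begin{proposition}\label{prop:expansion}
If $\eta$ is sufficiently small, there are $\dot W_0\in Y$ and a real $c^{(2)}\in L^2$, of norm at most $C$, such that for $\delta\in\cI$,
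\begin{align}
\norm{W_\delta-W_0-\delta\dot W_0}_Y+\norm{c_\delta-c_0-\delta c^{(1)}}_Y&\le C\abs\delta^{5/4},\label{eq:exp1}\\
\norm{c_\delta-c_0-\delta c^{(1)}-\delta^2c^{(2)}}_2&\le C\abs\delta^{5/2}.\label{eq:exp2}
\end{align}
Here $c^{(1)}$ is given by \eqref{eq:c1}.
\end{proposition}

\section{Uniform preliminary estimates}\label{sec:prelim}

The results of this section hold for both signs of $\kappa$ and all $\abs\delta\le\delta_*$.

\subsection{Mass and weight bounds on bounded intervals}

Let $\mathcal S_T:=L^\infty_tL^2_x\cap L^4_tL^\infty_x$ on $[0,T]$. Suppose that $(\ii\partial_t+\partial_x^2)h=Vh+f$, where $V(t,x)$ is a real-linear map of $\C$. The Gr\"onwall and Strichartz inequalities give
\begin{equation}\label{eq:strichartz}
\norm h_{\mathcal S_T}\le C\bigl(\norm V_{L^1_tL^\infty_x}\bigr)\bigl(\norm{h(0)}_2+\norm f_{L^1_tL^2_x}\bigr).
\end{equation}

\begin{lemma}\label{lem:finite}
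Let $\norm{u_{\mathrm{in}}}_{H^{0,1}}\le R$ and $T\ge1$. The solution $u_\delta$ is global and conserves mass. The function $Ju_\delta$ belongs to $C_tL^2_x$ and solves
\begin{equation}\label{eq:Ju}
(\ii\partial_t+\partial_x^2)Ju_\delta=\kappa DF_\delta(u_\delta)Ju_\delta.
\end{equation}
Moreover,
\[
\norm{u_\delta}_{\mathcal S_T}+\norm{Ju_\delta}_{\mathcal S_T}\le C_{R,T}\norm{u_{\mathrm{in}}}_{H^{0,1}},\qquad
\norm{u_\delta-u_0}_{\mathcal S_T}+\norm{J(u_\delta-u_0)}_{\mathcal S_T}\le C_{R,T}\abs\delta.
\]
\end{lemma}

\begin{proof}
Global existence, uniqueness and mass conservation are Tsutsumi's theorem \cite{Tsutsumi}. On an interval of length $\ell\le1$, H\"older's inequality gives
\[
\norm{F_\delta(u)-F_\delta(\tilde u)}_{L^1_tL^2_x}\le C\ell^{(2-\delta)/4}\bigl(\norm u_{\mathcal S_\ell}+\norm{\tilde u}_{\mathcal S_\ell}\bigr)^p\norm{u-\tilde u}_{\mathcal S_\ell}.
\]
The local existence time therefore depends only on $R$, and $\norm{u_\delta}_{\mathcal S_T}\le C_{R,T}\norm{u_{\mathrm{in}}}_2$.

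The Galilean transform $\ee^{-\ii hx-\ii h^2t}u_\delta(t,x+2th)$ is also a solution. By \eqref{eq:strichartz}, its distance from $u_\delta$ in $\mathcal S_T$ is at most $C_{R,T}\abs h\norm{xu_{\mathrm{in}}}_2$. Dividing by $h$ and letting $h\to0$ bounds $Ju_\delta$. Gauge invariance gives $JF_\delta(u_\delta)=DF_\delta(u_\delta)Ju_\delta\in L^1_tL^2_x$. Applying $J$ to Duhamel's formula yields \eqref{eq:Ju} and continuity in time.

Finally, we have
\[
\abs{F_\delta(z)-F_0(z)}\le C\abs\delta(1+\abs z^3)\abs z,\qquad \abs{DF_\delta(z)-DF_0(z)}\le C\abs\delta(1+\abs z^3).
\]
Apply \eqref{eq:strichartz} first to $u_\delta-u_0$, with source $\kappa(F_\delta-F_0)(u_\delta)$. Then apply it to $J(u_\delta-u_0)$, with potential $\kappa DF_0(u_0)$ and source $\kappa(DF_\delta(u_\delta)-DF_0(u_0))Ju_\delta$. Each source is $O(\abs\delta)$ in $L^1_tL^2_x$.
\end{proof}

\subsection{The self-similar equation}

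Put
\[
g(t):=(2t)^{-1+\gamma},\qquad G(t):=(2t)^{1+\gamma},\qquad\text{so that}\quad \frac gG=\frac1{4t^2}.
\]
By Lemma~\ref{lem:finite}, $a_\delta\in C([1,\infty);H^1)$, and a change of variables gives
\begin{equation}\label{eq:amplitude}
\ii\partial_ta_\delta+\frac1{4t^2}\partial_v^2a_\delta=\kappa gF_\delta(a_\delta).
\end{equation}
The function $w=\partial_va_\delta$ solves the linearized equation
\begin{equation}\label{eq:linearized}
\ii\partial_tw+\frac1{4t^2}\partial_v^2w=\kappa g\,DF_\delta(\phi)w
\end{equation}
with $\phi=a_\delta$. Here
\[
DF_\delta(z)=\abs z^p+B(z),\qquad B(z)h:=p\abs z^{p-2}(z\cdot h)z.
\]
The matrix $B(z)$ is symmetric and nonnegative, has norm $p\abs z^p$, and is a $C^1$ function of $z$. For any bounded $\phi$, solutions of \eqref{eq:linearized} satisfy
\begin{equation}\label{eq:L2identity}
\frac12\frac{\dd}{\dd t}\norm w_2^2=-\kappa g\ip w{\ii B(\phi)w}.
\end{equation}

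\begin{lemma}\label{lem:density}
Suppose that $\norm{a_\delta(t)}_\infty\le M$ and $\norm{\partial_va_\delta(t)}_2\le K(t/T)^\alpha$ on an interval with left endpoint $T\ge1$. Then on that interval, with an absolute constant $C$,
\[
\bigl\lVert\abs{a_\delta(t)}^2-\abs{a_\delta(T)}^2\bigr\rVert_r\le CMKT^{-\vartheta_r},\qquad r\in\{2,\infty\}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:amplitude} implies $\partial_t\abs{a_\delta}^2=(2t^2)^{-1}\partial_v(a_\delta\cdot\ii\partial_va_\delta)$. Let $t\le t'\le2t$ lie in the interval. Put $f:=\abs{a_\delta(t')}^2-\abs{a_\delta(t)}^2$ and $K_t:=K(2t/T)^\alpha$. Then $f=\partial_vj$ with $\norm j_2\le MK_t/t$, while $\norm{\partial_vf}_2\le4MK_t$. Hence
\[
\norm f_2^2=-\ip j{\partial_vf}\le4M^2K_t^2t^{-1},\qquad
\norm f_\infty^2\le\norm f_2\norm{\partial_vf}_2\le8M^2K_t^2t^{-1/2}.
\]
Sum over $t=T,2T,4T,\dots$, using $\alpha<1/9$.
\end{proof}

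\subsection{The small propagator}

As in \cite{CL}, let $S(t):=\exp(\frac\ii{4t}\partial_v^2)$. The symbol of $S(t)-1$ is bounded by $\min\{2,t^{-1/2}\abs\xi\}$. Plancherel's theorem and interpolation give
\begin{equation}\label{eq:S}
\norm{(S(t)-1)f}_r\le Ct^{-\vartheta_r}\norm{\partial_vf}_2,\qquad r\in\{2,\infty\}.
\end{equation}

\section{The linearized flow and uniform decay}\label{sec:linear}

We take $\kappa=+1$ until Section~\ref{subsec:bounds}. A subscript $v$ denotes differentiation.

\subsection{A modified energy at the level of \texorpdfstring{$L^2$}{L2}}

\begin{proposition}\label{prop:linear}
Let $\abs\delta\le2\alpha$, $M\ge1$, $1\le s<T$, and $\theta\in\{0,1\}$. Suppose that $\phi\in C([s,T];H^1)$ satisfies
\begin{equation}\label{eq:background}
\ii\partial_t\phi+\frac\theta{4t^2}\phi_{vv}=g\abs\phi^p\phi,\qquad
\norm{\phi(t)}_\infty\le M,\qquad\norm{\phi_v(t)}_2\le Mt^\alpha.
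\end{equation}
Then every solution $w\in C([s,T];L^2)$ of \eqref{eq:linearized} obeys
\[
\norm{w(t)}_2\le CQ_\delta(t)\norm{w(s)}_2,\qquad s\le t\le T,
\]
where $C$ depends only on $M$ and $\alpha$.
\end{proposition}

\begin{proof}
Write $Q=Q_\delta(t)$ and $V=DF_\delta(\phi)$. Since $V\in C([s,T];H^1)$, equation \eqref{eq:linearized} is well posed in both $L^2$ and $H^1$. By density we may assume that $w\in C_tH^1\cap C^1_tH^{-1}$.

\emph{Step 1: the energy.} When $p<2$, the matrix $B$ is not twice differentiable at zero, so we truncate it. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. Set
\[
\cB(t,z):=\chi(t^{1/8}\abs z)B(z).
\]
Since $p\ge2-2\alpha>16/9$, homogeneity gives, for $\abs z\le M$,
\begin{equation}\label{eq:Bbounds}
\abs{B-\cB}+t\abs{\partial_t\cB}\le Ct^{-2/9},\qquad
\abs{DB}+\abs{D\cB}\le C,\qquad \abs{D^2\cB}\le Ct^{\alpha/4}.
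\end{equation}
The quantity $\cB(t,z)h\cdot h$ is unchanged when $z$ and $h$ are rotated by the same angle. Differentiation in the angle gives
\begin{equation}\label{eq:rotation}
D\cB(t,z)[\ii z]h\cdot h=-2\,\cB(t,z)h\cdot\ii h.
\end{equation}
Put $B^\sharp:=\cB(t,\phi)$, $B^\flat:=B(\phi)-B^\sharp$, and $\Lambda:=(3M^3)^{1/2}$. Then $0\le B^\sharp\le\Lambda^2$. Define
\[
N:=\Lambda G^{1/2},\qquad \nu:=\frac{N'}N=\frac{1+\gamma}{2t},\qquad \Pi:=(1+N^{-1}\partial_v)^{-1}.
\]
The operator $\Pi$ is convolution with the probability density $N\ee^{-Nv}\mathbf 1_{v>0}$. It is a contraction on $L^2$ and on $L^\infty$, and $\norm{\partial_v\Pi f}_2\le N\norm f_2$. Let
\[
y:=\Pi w,\qquad q:=N^{-1}y_v,\qquad\text{so that}\quad w=y+q,\qquad \norm w_2^2=\norm y_2^2+\norm q_2^2.
\]
With $L:=-G^{-1}\partial_v^2+B^\sharp$, the energy is
\[
E:=\ip{Ly}y=\Lambda^2\norm q_2^2+\ip{B^\sharp y}y.
\]
It satisfies
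\begin{equation}\label{eq:Ebasic}
0\le E\le\Lambda^2\norm w_2^2,\qquad \norm q_2+\norm{B^\sharp y}_2\le CE^{1/2}.
\end{equation}

\emph{Step 2: the energy controls the solution.} Set
\[
\cE(t):=\norm{w(s)}_2^2+\sup_{[s,t]}E.
\]
From $B(\phi)w=B^\sharp y+B^\sharp q+B^\flat w$ we get
\[
\norm{B(\phi)w}_2\le CE^{1/2}+Ct^{-2/9}\norm w_2.
\]
The function $gt^{-2/9}\le t^{-11/9+\alpha}$ is integrable, and $\int_s^tg\le Q$. Thus \eqref{eq:L2identity} and Gr\"onwall's inequality give
\begin{equation}\label{eq:ybounds}
\norm y_2\le\norm w_2\le CQ\,\cE^{1/2},\qquad
\norm{y_v}_2\le N\cE^{1/2},\qquad
\norm y_\infty^2\le CNQ\,\cE.
\end{equation}
It remains to prove that $\cE\le C\norm{w(s)}_2^2$.

\emph{Step 3: the energy identity.} The resolvent satisfies the exact identities
\[
\Pi(Vw)=Vy-N^{-1}\Pi(V_vy),\qquad(\partial_t\Pi)w=\nu\,\Pi q.
\]
The first follows from $Vw=(1+N^{-1}\partial_v)(Vy)-N^{-1}V_vy$. The second follows from $\partial_t\Pi=\nu\,\Pi N^{-1}\partial_v\Pi$. Since $V=\abs\phi^p+B^\sharp+B^\flat$, we obtain
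\[
\partial_ty=-\ii g\bigl(Ly+\abs\phi^py+B^\flat y\bigr)+\ii gN^{-1}\Pi(V_vy)+\nu\,\Pi q.
\]
Now use $\ip{Ly}{\ii Ly}=0$, $G'/G=2\nu$, and the equation for $\phi$. The result is $E'=I_1+\dots+I_5$, where
\begin{align*}
I_1&:=-2\nu\Lambda^2\norm q_2^2+2\nu\ip{Ly}{\Pi q},\\
I_2&:=-g\ip{\abs\phi^pD\cB[\ii\phi]y}y-2g\ip{Ly}{\ii\abs\phi^py},\\
I_3&:=\ip{(\partial_t\cB)y}y-2g\ip{Ly}{\ii B^\flat y},\\
I_4&:=2gN^{-1}\ip{Ly}{\ii\Pi(V_vy)},\\
I_5&:=\frac\theta{4t^2}\ip{D\cB[\ii\phi_{vv}]y}y.
\end{align*}
The derivatives of $\cB$ are evaluated at $(t,\phi)$, and $I_5$ is an $H^{-1}$--$H^1$ pairing. To justify the differentiation, note that $y\in C_tH^2\cap C^1_tL^2$. Mollifications of $\phi$ in $v$ converge to $\phi$ in $C_tH^1\cap C^1_tH^{-1}$. As $\cB$ is smooth, the chain rule for $\ip{\cB(t,\phi)y}y$ passes to the limit.

\emph{Step 4: the sign of $I_1$.} Let $\tilde y:=\Pi y$ and $\tilde q:=\Pi q$. Then
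\[
\tilde q=N^{-1}\tilde y_v,\qquad y=\tilde y+\tilde q,\qquad q=\tilde q+N^{-1}\tilde q_v,\qquad\ip q{\tilde q}=\norm{\tilde q}_2^2.
\]
The two parts of $\ip{Ly}{\tilde q}$ are therefore
\begin{align*}
G^{-1}\ip{y_v}{\tilde q_v}&=\Lambda^2\ip q{q-\tilde q}=\Lambda^2\bigl(\norm q_2^2-\norm{\tilde q}_2^2\bigr),\\
\ip{B^\sharp y}{\tilde q}&=\ip{B^\sharp\tilde q}{\tilde q}-\frac1{2N}\ip{B^\sharp_v\tilde y}{\tilde y}.
\end{align*}
Hence
\[
I_1=-2\nu\ip{(\Lambda^2-B^\sharp)\tilde q}{\tilde q}-\frac\nu N\ip{B_v^\sharp\tilde y}{\tilde y}.
\]
The first term is nonpositive by the choice of $\Lambda$. Since $\norm{B^\sharp_v}_2\le Ct^\alpha$, \eqref{eq:ybounds} gives
\begin{equation}\label{eq:I1}
I_1\le Ct^{-1+\alpha}N^{-1}\norm y_\infty\norm y_2\le Ct^{-1+\alpha}N^{-1/2}Q^{3/2}\cE.
\end{equation}

\emph{Step 5: the remaining terms.} Put
\[
\Omega:=t^{-2+\alpha}N^{3/2}Q^{1/2}\cE,\qquad\text{so that}\quad t^{-2}\norm{\phi_v}_2\norm y_\infty\norm{y_v}_2\le C\Omega.
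\]
By \eqref{eq:rotation}, the first term of $I_2$ cancels the contribution of $B^\sharp$ to the second. Also $y_v\cdot\ii\abs\phi^py_v=0$. Thus
\[
\abs{I_2}=\frac1{2t^2}\bigl|\ip{y_v}{\ii(\abs\phi^p)_vy}\bigr|\le C\Omega.
\]
In $I_3$, both $B^\sharp y$ and $B^\flat y$ are real multiples of $\phi$ at each point, so $B^\sharp y\cdot\ii B^\flat y=0$. Consequently,
\[
I_3=\ip{(\partial_t\cB)y}y-\frac{2g}G\ip{y_v}{\ii B^\flat y_v+\ii B^\flat_vy},
\qquad
\abs{I_3}\le C\bigl(t^{-11/9}Q^2+gt^{-2/9}\bigr)\cE+C\Omega.
\]
For $I_4$, \eqref{eq:Ebasic} implies
\[
\abs{\ip{Ly}{\ii\Pi f}}\le\bigl(G^{-1}N\norm{y_v}_2+\norm{B^\sharp y}_2\bigr)\norm f_2\le CE^{1/2}\norm f_2.
\]
Since $gN^{-1}=N/(4\Lambda^2t^2)$ and $\norm{V_vy}_2\le Ct^\alpha\norm y_\infty$, we get $\abs{I_4}\le C\Omega$. Finally, integration by parts gives
\[
I_5=-\frac\theta{4t^2}\Bigl(\ip{D^2\cB[\phi_v,\ii\phi_v]y}y+2\ip{D\cB[\ii\phi_v]y}{y_v}\Bigr),
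\qquad
\abs{I_5}\le Ct^{-2+9\alpha/4}NQ\,\cE+C\Omega.
\]

\emph{Step 6: conclusion.} We have $N\simeq t^{(1+\gamma)/2}$, $Q\le t^{\gamma_+}(1+\log t)$, and $\abs\gamma\le\alpha$. Up to logarithms, the coefficients of $\cE$ in \eqref{eq:I1} and in $\Omega$ are both $O(t^{-5/4+9\alpha/4})$. Collecting all the terms,
\[
E'\le C(1+\log t)^2\Bigl(t^{-\frac54+\frac{9\alpha}4}+t^{-\frac{11}9+2\alpha}+t^{-\frac32+\frac{15\alpha}4}\Bigr)\cE.
\]
Each exponent is less than $-1$, because $\alpha<1/9$. Integrate from $s$, use $E(s)\le\Lambda^2\norm{w(s)}_2^2$, and take the supremum in time. Gr\"onwall's inequality yields $\cE\le C\norm{w(s)}_2^2$.
\end{proof}

\subsection{A continuation criterion}

\begin{lemma}\label{lem:continuation}
For every $M\ge1$ there is $\varepsilon_1=\varepsilon_1(M,\alpha)>0$ with the following property. Let $\beta\in\{\alpha/2,\alpha\}$ and $\abs\delta\le2\beta$. If at some time $T\ge1$,
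\[
\norm{a_\delta(T)}_\infty\le M/2,\qquad\norm{\partial_va_\delta(T)}_2\le\varepsilon_1T^{\alpha-\beta},
\]
then $\norm{a_\delta(t)}_\infty\le M$ and $\norm{\partial_va_\delta(t)}_2\le t^\alpha$ for all $t\ge T$.
\end{lemma}

\begin{proof}
If $\varepsilon_1<1$, both conclusions hold strictly at $T$. Suppose that they hold on $[T,T']$. Proposition~\ref{prop:linear} with $\theta=1$ and $\phi=a_\delta$, together with \eqref{eq:Q}, gives
\[
\norm{\partial_va_\delta(t)}_2\le C\varepsilon_1t^\beta T^{\alpha-\beta}\le C\varepsilon_1t^\alpha.
\]
Lemma~\ref{lem:density} with $K=C\varepsilon_1T^\alpha$ then gives
\[
\norm{a_\delta(t)}_\infty^2\le M^2/4+C\varepsilon_1T^{\alpha-1/4}\le M^2/4+C\varepsilon_1.
\]
The constants depend only on $M$ and $\alpha$. For small $\varepsilon_1$ both bounds are strictly improved, so they extend to all $t\ge T$ by continuity.
\end{proof}

\subsection{Large cubic solutions}

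The following result is our only input from inverse scattering.

\begin{theorem}[Deift--Zhou \cite{DZ}]\label{thm:DZ}
Let $\kappa=+1$ and $\norm{u_{\mathrm{in}}}_{H^{0,1}}\le R$. There is $W\in L^\infty$ such that
\[
\bigl\lVert a_0(t)-\ee^{-\frac\ii2\abs W^2\log t}W\bigr\rVert_\infty\le Ct^{-1/8},\qquad t\ge t_1,
\]
where $C$ and $t_1\ge1$ depend only on $R$.
\end{theorem}

In the numbering of the arXiv version of \cite{DZ}, this is Theorem~1.10 applied to $u_0/\sqrt2$, together with its extension at the end of Section~4 (see Theorem~4.40). That extension covers $L^2$ solutions with data in $H^{0,1}$, with an error depending only on the $H^{0,1}$ norm. Any exponent below $1/4$ could replace $1/8$.

To start Lemma~\ref{lem:continuation} we also need a bound on the derivative. We obtain it by comparing $a_0$ with a solution of \eqref{eq:background} with $\theta=0$.

\begin{lemma}\label{lem:cubic}
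There are $M\ge1$ and $T_0\ge1$, depending only on $R$ and $\alpha$, such that
\[
\sup_{t\ge1}\norm{a_0(t)}_\infty\le M/4,\qquad \norm{\partial_va_0(T)}_2\le T^{\alpha/4}\quad\text{for }T\ge T_0.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:finite} bounds $\norm{a_0(t)}_\infty$ on $[1,t_1]$. Theorem~\ref{thm:DZ} then bounds $\norm W_\infty$, and hence $\norm{a_0(t)}_\infty$ for $t\ge t_1$. This determines $M$. Put $w:=\partial_va_0$ and $K:=M^2$. By \eqref{eq:L2identity},
\begin{equation}\label{eq:crude}
\norm{w(t)}_2\le Ct^K,\qquad t\ge1.
\end{equation}
Let $n:=(K+1)/\alpha$ and $n':=4(nK+1)/\alpha>n$. Given a large $T$, define $\tau$ and $s$ by $T=\tau^{n'}$ and $s=\tau^n$. Set
\[
\phi(t):=\Phi_t(a_0(\tau)),\qquad\Phi_t(z):=z\exp\bigl(-\tfrac\ii2\abs z^2\log(t/\tau)\bigr).
\]
For $\tau\le t\le T$, the map $\Phi_t$ has Lipschitz constant $O(\log\tau)$ on bounded sets. It sends $\ee^{-\frac\ii2\abs W^2\log\tau}W$ to $\ee^{-\frac\ii2\abs W^2\log t}W$. Use Theorem~\ref{thm:DZ} at the times $\tau$ and $t$, and \eqref{eq:crude} at the time $\tau$. For $s\le t\le T$ and large $\tau$, this gives
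\[
\norm{\phi(t)-a_0(t)}_\infty\le C\tau^{-1/8}\log\tau,\qquad
\norm{\phi_v(t)}_2\le C\tau^K\log\tau\le\tau^{K+1}\le t^\alpha.
\]
Thus $\phi$ satisfies \eqref{eq:background} on $[s,T]$ with $\theta=0$ and $\delta=0$.

The function $w$ solves \eqref{eq:linearized} around $\phi$ with the additional source $(2t)^{-1}(DF_0(a_0)-DF_0(\phi))w$. By Proposition~\ref{prop:linear}, the propagator has norm at most $C\log\tau$ on $[s,T]$. Duhamel's formula yields
\[
\sup_{[s,T]}\norm w_2\le C\log\tau\,\norm{w(s)}_2+C\tau^{-1/8}(\log\tau)^3\sup_{[s,T]}\norm w_2.
\]
For large $\tau$ the last term is absorbed. By \eqref{eq:crude},
\[
\norm{w(T)}_2\le C\tau^{nK}\log\tau\le\tau^{nK+1}=T^{\alpha/4}.\qedhere
\]
\end{proof}

\subsection{Uniform bounds}\label{subsec:bounds}

\begin{proposition}\label{prop:bounds}
One can choose $\varepsilon_0$ and $\delta_0$ as in Proposition~\ref{prop:uniform} so that \eqref{eq:apriori} holds in both settings. In addition, for $\delta\in\cI$, every $L^2$ solution of \eqref{eq:linearized} with $\phi=a_\delta$ satisfies
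\begin{equation}\label{eq:propagator}
\norm{w(t)}_2\le Ck(t)\norm{w(s)}_2,\qquad1\le s\le t.
\end{equation}
\end{proposition}

\begin{proof}
Consider setting (D). If $R\le\varepsilon_0\le1$, then $\norm{a_\delta(1)}_{H^1}\le C\varepsilon_0$ by Lemma~\ref{lem:finite}. For small $\varepsilon_0$, Lemma~\ref{lem:continuation} applies with $M=T=1$ and $\beta=\alpha$. This covers all $\abs\delta\le\delta_*$.

For general $R$, take $M$ and $T_0$ from Lemma~\ref{lem:cubic}. Fix $T\ge T_0$ with $2T^{\alpha/4}\le\varepsilon_1(M,\alpha)T^{\alpha/2}$. By Lemma~\ref{lem:finite}, there is $\delta_0\in(0,\alpha]$, depending only on $R$ and $\alpha$, such that
\[
\norm{a_\delta(T)-a_0(T)}_{H^1}\le\tfrac14\qquad\text{for }\abs\delta\le\delta_0.
\]
Lemma~\ref{lem:continuation} now applies with $\beta=\alpha/2$.

In both cases, Lemma~\ref{lem:finite} controls the interval $[1,T]$. Hence $a_\delta$ satisfies \eqref{eq:background} on $[1,\infty)$, with $\theta=1$ and a larger constant $M=M(R,\alpha)$. Proposition~\ref{prop:linear} gives \eqref{eq:propagator}. Taking $w=\partial_va_\delta$ and $s=1$, and using mass conservation, we get \eqref{eq:apriori}.

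Setting (F) requires only the usual small-data argument. Let $M:=(\eta/3)^{1/2}$. As long as $\norm{a_\delta}_\infty\le M$, we have $g\abs{B(a_\delta)}\le\eta/t$. Then \eqref{eq:L2identity} gives \eqref{eq:propagator} and $\norm{\partial_va_\delta(t)}_2\le C\varepsilon_0t^\eta$. By Lemma~\ref{lem:density}, $\norm{a_\delta(t)}_\infty^2\le C\varepsilon_0^2+CM\varepsilon_0$. This is less than $M^2/2$ for small $\varepsilon_0$, which closes the bootstrap.
\end{proof}

\section{Phase removal and asymptotic profile}\label{sec:profile}

The limiting density is available from Lemma~\ref{lem:density}, so the final phase can be removed in a single step.

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Only \eqref{eq:profile} remains to be proved. Write $a=a_\delta$ and let $r\in\{2,\infty\}$. In both settings,
\begin{equation}\label{eq:k}
tg(t)\le k(t),\qquad k(s)\le C(s/t)^\alpha k(t)\quad\text{for }s\ge t.
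\end{equation}
In setting (D) this follows from \eqref{eq:Q}, and in setting (F) it is immediate. By \eqref{eq:apriori} and Lemma~\ref{lem:density}, $\abs{a(t)}^2$ converges in $Y$ to a function $\rho\ge0$, with
\begin{equation}\label{eq:rho}
\bigl\lVert\abs{a(t)}^2-\rho\bigr\rVert_r\le Ct^{-\vartheta_r}k(t).
\end{equation}
Set $A:=S(t)a$. Equation \eqref{eq:amplitude} becomes
\[
\partial_tA=-\ii\kappa gS(t)F_\delta(a)=-\ii\kappa g\bigl(\rho^{p/2}A+\mathcal R\bigr),
\]
where
\[
\mathcal R:=(S(t)-1)F_\delta(a)+\bigl(\abs a^p-\rho^{p/2}\bigr)a-\rho^{p/2}(S(t)-1)a.
\]
For bounded $x,x'\ge0$ we have $x\abs{x^p-x'^p}\le C\abs{x^2-x'^2}$, so \eqref{eq:rho} controls the middle term. The other two are controlled by \eqref{eq:S} and \eqref{eq:apriori}. Thus $\norm{\mathcal R}_r\le Ct^{-\vartheta_r}k(t)$.

Define $c_\delta:=(\rho/2)^{p/2}$, so that $P_\delta'c_\delta=g\rho^{p/2}$. Then
\[
\bigl\lVert\partial_t\bigl(\ee^{\ii\kappa P_\delta c_\delta}A\bigr)\bigr\rVert_r=g\norm{\mathcal R}_r\le Ct^{-1-\vartheta_r}k(t)^2.
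\]
By \eqref{eq:k} and $2\alpha<1/4$, the integral of the right side over $[t,\infty)$ is at most $Ct^{-\vartheta_r}k(t)^2$. Hence $\ee^{\ii\kappa P_\delta c_\delta}A$ converges at this rate to a function $W_\delta$ with $\norm{W_\delta}_Y\le C$. Since $\norm{A-a}_r\le Ct^{-\vartheta_r}k(t)$, we obtain \eqref{eq:profile}. Taking moduli shows that $\abs{W_\delta}^2=\rho$, so $c_\delta=2^{-p/2}\abs{W_\delta}^p$.
\end{proof}

\section{Second-order expansion in the exponent}\label{sec:expansion}

We expand the solution on $[0,T]$ with constants that grow like a small power of $T$. We then take $T$ to be a negative power of the size of $\delta$. Until the last step, we assume
\[
\delta\in\cI,\qquad\abs\delta\le\delta_1:=\min\{\delta_0,\eta/2\}.
\]
By \eqref{eq:Q}, $Q_\delta(t)+k(t)\le Ct^\eta$ in this range.

For $T\ge1$, we write $x\preceq x'$ if $x\le CT^{n\eta}x'$, where $n$ is an absolute integer and $C$ is independent of $T$ and $\delta$. The notation is used finitely many times. We fix $\eta\in(0,\alpha]$ so that $n\eta\le1/100$ at every occurrence.

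\subsection{Expansion of the amplitude}

\begin{lemma}\label{lem:amplitude}
There are $a^{(1)}(T)$ and $a^{(2)}(T)$, independent of $\delta$, such that at time $T$,
\begin{gather*}
\norm{a^{(1)}}_Y+\norm{a^{(2)}}_2\preceq1,\qquad
\norm{a_\delta-a_0-\delta a^{(1)}}_Y\preceq\abs\delta^{3/2},\\
\norm{a_\delta-a_0-\delta a^{(1)}-\delta^2a^{(2)}}_2\preceq\abs\delta^3.
\end{gather*}
\end{lemma}

\begin{proof}
We work in physical variables. On $[0,\tau]$, where $0<\tau\le T$, define
\begin{align*}
\norm f_X&:=\norm f_{L^\infty_tL^2_x}+\norm f_{L^4([0,\min\{1,\tau\}];L^\infty)},\\
[f]&:=\sup_{1\le t\le\tau}t^{1/2}\norm{f(t)}_\infty+\norm f_{L^4([0,\min\{1,\tau\}];L^\infty)},
\end{align*}
with an empty supremum equal to zero. Interpolation in the variable $v$ gives
\begin{equation}\label{eq:interp}
[f]\le\norm f_X+\norm f_X^{1/2}\norm{Jf}_{L^\infty_tL^2_x}^{1/2}.
\end{equation}
Let $\cL h:=(\ii\partial_t+\partial_x^2)h-\kappa DF_0(u_0)h$. Use \eqref{eq:strichartz} on $[0,1]$, and \eqref{eq:propagator} with $\delta=0$ afterwards. By Duhamel's formula,
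\begin{equation}\label{eq:Linverse}
\norm h_X\preceq\norm{\cL h}_{L^1_tL^2_x}\qquad\text{if }h(0)=0.
\end{equation}

Let $\mu(t):=1+\norm{u_0(t)}_\infty+\norm{u_\delta(t)}_\infty$ for $t<1$. For $t\ge1$ let $\mu(t):=Ct^{-1/2}$, with $C$ so large that $\abs{u_0}+\abs{u_\delta}\le\mu$. Put $\omega:=\mu^\eta+\mu^{-\eta}\ge1$. Then $[\mu]\le C$. Also $\omega\le2\mu$ for $t<1$ and $\omega\le Ct^\eta$ for $t\ge1$. H\"older's inequality gives
\begin{equation}\label{eq:product}
\norm{\omega f_1f_2f_3}_{L^1_tL^2_x}\preceq[f_1][f_2]\norm{f_3}_{L^\infty_tL^2_x}.
\end{equation}
Define $F^{(j)}(z):=\abs z^2z(\log\abs z)^j/j!$. Since $\abs\delta\le\eta/2$, we have $\abs z^\delta\bigl|\log\abs z\bigr|^j\le C(\abs z^\eta+\abs z^{-\eta})$ for $j\le3$. Hence, for $\abs z\le\mu$,
\begin{equation}\label{eq:Ftaylor}
\begin{gathered}
\Bigl|F_\delta(z)-\sum_{j<m}\delta^jF^{(j)}(z)\Bigr|\le C\abs\delta^m\omega\mu^2\abs z\qquad(m=1,2,3),\\
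\abs{DF_\delta(z)-DF_0(z)}\le C\abs\delta\omega\mu^2,\qquad
\abs{D^lF^{(j)}(z)}\le C\omega\mu^{3-l}\qquad(l=1,2,\ j\le2).
\end{gathered}
\end{equation}

\emph{The difference.} Put $d:=u_\delta-u_0$. By \eqref{eq:Ju} and \eqref{eq:Ftaylor},
\[
\abs{\cL d}\le C\bigl(\mu\abs d^2+\abs\delta\omega\mu^2\abs{u_\delta}\bigr),\qquad
\abs{\cL Jd}\le C\bigl(\mu\abs d+\abs\delta\omega\mu^2\bigr)\abs{Ju_\delta}.
\]
Let $x(\tau):=\norm d_X$, which is bounded by a constant. Since $\norm{Ju_\delta}_{L^\infty_tL^2_x}\preceq1$, estimates \eqref{eq:Linverse} and \eqref{eq:product} give
\[
x\preceq[d]\,x+\abs\delta,\qquad\norm{Jd}_X\preceq[d]+\abs\delta.
\]
The second bound, \eqref{eq:interp}, and Young's inequality imply $[d]\preceq x+\abs\delta$. The first then becomes
\[
x(\tau)\le K\bigl(x(\tau)^2+\abs\delta\bigr),\qquad0<\tau\le T,\qquad K=CT^{n\eta}.
\]
The function $x$ is continuous and tends to zero with $\tau$. If $0<4K^2\abs\delta<1$, it cannot reach $2K\abs\delta$. If $4K^2\abs\delta\ge1$, then $x\le C\le4CK^2\abs\delta$. Taking $\tau=T$ from now on, we conclude that
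\begin{equation}\label{eq:d}
\norm d_X+\norm{Jd}_X+[d]\preceq\abs\delta.
\end{equation}

\emph{First order.} Let $u^{(1)}$ solve $\cL u^{(1)}=\kappa F^{(1)}(u_0)$ with zero initial value, and put $d_1:=d-\delta u^{(1)}$. Then $\norm{u^{(1)}}_X\preceq1$, and
\[
\abs{\cL d_1}\le C\omega\bigl(\mu\abs d^2+\abs\delta\mu^2\abs d+\delta^2\mu^2\abs{u_\delta}\bigr).
\]
Hence $\norm{d_1}_X\preceq\delta^2$. In particular, $d(t)/\delta\to u^{(1)}(t)$ in $L^2$ as $\delta\to0^+$. By \eqref{eq:d} and weak lower semicontinuity, $\sup_{t\le T}\norm{Ju^{(1)}(t)}_2\preceq1$. Now \eqref{eq:interp} gives
\[
[u^{(1)}]\preceq1,\qquad[d_1]\preceq\abs\delta^{3/2}.
\]

\emph{Second order.} Let $u^{(2)}$ solve
\[
\cL u^{(2)}=\kappa\Bigl(\tfrac12D^2F_0(u_0)[u^{(1)},u^{(1)}]+DF^{(1)}(u_0)u^{(1)}+F^{(2)}(u_0)\Bigr),\qquad u^{(2)}(0)=0.
\]
Then $\norm{u^{(2)}}_X\preceq1$. Put $d_2:=d_1-\delta^2u^{(2)}$. Since $F_0$ is a homogeneous cubic polynomial,
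\begin{align*}
\kappa\cL d_2={}&F_0(d)+\tfrac12D^2F_0(u_0)[d_1,d+\delta u^{(1)}]+\delta DF^{(1)}(u_0)d_1\\
&+\delta\bigl(F^{(1)}(u_\delta)-F^{(1)}(u_0)-DF^{(1)}(u_0)d\bigr)\\
&+\delta^2\bigl(F^{(2)}(u_\delta)-F^{(2)}(u_0)\bigr)+\Bigl(F_\delta-\sum_{j\le2}\delta^jF^{(j)}\Bigr)(u_\delta).
\end{align*}
By \eqref{eq:Ftaylor}, the modulus of the right side is at most
\[
C\omega\Bigl(\abs d^3+\mu\bigl(\abs d+\abs{\delta u^{(1)}}+\abs\delta\mu\bigr)\abs{d_1}+\abs\delta\mu\abs d^2+\delta^2\mu^2\abs d+\abs\delta^3\mu^2\abs{u_\delta}\Bigr).
\]
Estimates \eqref{eq:Linverse} and \eqref{eq:product} give $\norm{d_2}_X\preceq\abs\delta^3$. The lemma follows with $a^{(j)}(T):=\cU(T)^{-1}u^{(j)}(T)$.
\end{proof}

\subsection{Passage to infinite time}

The next lemma is the dyadic argument familiar from Campanato spaces \cite{Campanato}.

\begin{lemma}\label{lem:campanato}
Let $f$ map $\cI$ to a Banach space, with $\norm{f(\delta)}\le K$. Let $m\ge0$ be an integer and $\sigma>m$. Suppose that for every $0<\varrho\le\delta_1$ there is a polynomial $\pi_\varrho$ of degree at most $m$ such that
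\[
\norm{f(\delta)-\pi_\varrho(\delta)}\le K\varrho^\sigma\qquad\text{for }\delta\in\cI,\ \abs\delta\le\varrho.
\]
Then there is a polynomial $\pi$ of degree at most $m$, with coefficients of norm at most $CK$, such that $\norm{f(\delta)-\pi(\delta)}\le CK\abs\delta^\sigma$ on $\cI$. The constant $C$ depends only on $m$, $\sigma$ and $\delta_1$.
\end{lemma}

\begin{proof}
The polynomial $\pi_\varrho-\pi_{\varrho/2}$ is bounded by $2K\varrho^\sigma$ on $[0,\varrho/2]$. By Lagrange interpolation, its $j$-th coefficient is $O(K\varrho^{\sigma-j})$. In the same way, the coefficients of $\pi_{\delta_1}$ are $O(K)$. Along $\varrho=2^{-l}\delta_1$, the polynomials $\pi_\varrho$ therefore converge to some $\pi$, and the $j$-th coefficient of $\pi-\pi_\varrho$ is $O(K\varrho^{\sigma-j})$. For $0<\abs\delta\le\delta_1$, choose such a $\varrho$ with $\varrho/2<\abs\delta\le\varrho$. For $\delta=0$, let $\varrho\to0$. For $\abs\delta>\delta_1$, the boundedness of $f$ and $\pi$ suffices.
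\end{proof}

\subsection{Expansion of the profile and of the nonlinear coefficient}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Let $H_\delta(z):=(\abs z/\sqrt2)^{2+\delta}$, so that $c_\delta=H_\delta(W_\delta)$. At time $T$, define
\[
h_\delta:=H_\delta(a_\delta),\qquad f_\delta:=\ee^{\ii\kappa P_\delta h_\delta}a_\delta.
\]
The function $H_\delta$ is rotation invariant and uniformly Lipschitz on bounded sets. Since $P_\delta(T)\preceq1$, \eqref{eq:profile} gives
\begin{equation}\label{eq:tail}
\norm{h_\delta-c_\delta}_r+\norm{f_\delta-W_\delta}_r\preceq T^{-\vartheta_r},\qquad r\in\{2,\infty\}.
\end{equation}

We next approximate $h_\delta$ and $f_\delta$ by polynomials in $\delta$. On bounded sets,
\[
H_\delta(z)=\sum_{j\le2}\delta^jH^{(j)}(z)+O(\abs\delta^3\abs z),\qquad
H^{(j)}(z):=\frac{\abs z^2}{2\,j!}\Bigl(\log\frac{\abs z}{\sqrt2}\Bigr)^j.
\]
Here $H^{(0)}$ is quadratic, $H^{(1)}$ is locally $C^{1,3/4}$, and $H^{(2)}$ is locally Lipschitz. Put
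\begin{align*}
h^{(1)}&:=a_0\cdot a^{(1)}+H^{(1)}(a_0),\\
h^{(2)}&:=a_0\cdot a^{(2)}+\tfrac12\abs{a^{(1)}}^2+DH^{(1)}(a_0)a^{(1)}+H^{(2)}(a_0).
\end{align*}
Taylor's formula and Lemma~\ref{lem:amplitude} give
\begin{equation}\label{eq:h}
\norm{h_\delta-h_0-\delta h^{(1)}}_Y\preceq\abs\delta^{3/2},\qquad
\norm{h_\delta-h_0-\delta h^{(1)}-\delta^2h^{(2)}}_2\preceq\abs\delta^{11/4}.
\end{equation}
The exponent $11/4$ comes from the remainder $O(\abs\delta\abs{a_\delta-a_0}^{7/4})$ of $\delta H^{(1)}$. All other remainders in the second estimate are $\preceq\abs\delta^3$.

By \eqref{eq:taylor} with $m=1$ and by \eqref{eq:h}, the real function $\psi_\delta:=\kappa(P_\delta h_\delta-P_0h_0)$ satisfies $\norm{\psi_\delta-\delta\psi^{(1)}}_Y\preceq\abs\delta^{3/2}$, where
\[
\psi^{(1)}:=\kappa\bigl(h^{(1)}\log T-\tfrac14h_0(\log T)^2\bigr),\qquad\norm{\psi^{(1)}}_Y\preceq1.
\]
Since $\abs{\ee^{\ii\psi}-1-\ii\psi}\le\psi^2/2$ for real $\psi$, and $Y$ is an algebra,
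\begin{equation}\label{eq:f}
\bigl\lVert f_\delta-f_0-\delta\,\ee^{\ii\kappa P_0h_0}\bigl(a^{(1)}+\ii\psi^{(1)}a_0\bigr)\bigr\rVert_Y\preceq\abs\delta^{3/2}.
\end{equation}

Given $0<\varrho\le\delta_1$, take $T=\varrho^{-8}$. The factor hidden in $\preceq$ is then at most $C\varrho^{-2/25}$. By \eqref{eq:tail}--\eqref{eq:f}, for $\abs\delta\le\varrho$ the functions $W_\delta$ and $c_\delta$ differ in $Y$ from affine functions of $\delta$ by at most
\[
C\varrho^{-2/25}(\varrho^2+\varrho^{3/2})\le C\varrho^{5/4}.
\]
Likewise, $c_\delta$ differs in $L^2$ from a quadratic polynomial with real coefficients by at most
\[
C\varrho^{-2/25}(\varrho^4+\varrho^{11/4})\le C\varrho^{5/2}.
\]
Lemma~\ref{lem:campanato} now gives expansions of the form \eqref{eq:exp1} and \eqref{eq:exp2} on all of $\cI$. The two linear coefficients of $c_\delta$ agree, since both equal its derivative at zero in $L^2$. Finally, $(\delta,z)\mapsto H_\delta(z)$ is $C^1$. The pointwise chain rule for $c_\delta=H_\delta(W_\delta)$ identifies this derivative with \eqref{eq:c1}.
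\end{proof}

\section{Transition-phase analysis}\label{sec:transition}

An error in the coefficient of the phase is multiplied by the clock. The next estimate records this for an arbitrary approximation of $c_\delta$.

\begin{proposition}\label{prop:reduction}
In either setting, let $r\in\{2,\infty\}$ and let $c\in L^r$ be real. Then for $\delta\in\cI$ and $t\ge1$,
\[
\norm{a_\delta(t)-\ee^{-\ii\kappa P_\delta(t)c}W_0}_r\le C\bigl(t^{-\vartheta_r+2/9}+\abs\delta+P_\delta(t)\norm{c_\delta-c}_r\bigr).
\]
\end{proposition}

\begin{proof}
Start from \eqref{eq:profile}, where $k(t)^2\le Ct^{2/9}$. Replacing the factor $W_\delta$ by $W_0$ costs $C\abs\delta$, by \eqref{eq:exp1}. Replacing $c_\delta$ by $c$ then costs at most $P_\delta(t)\norm{c_\delta-c}_r\norm{W_0}_\infty$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Fix $\eta$ as in Section~\ref{sec:expansion}, and then $\varepsilon_0$ and $\delta_0$ as in Proposition~\ref{prop:uniform}.

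\begin{proof}[Proof of Theorem~\ref{thm:scattering}]
Apply $\cU(t)$ to \eqref{eq:apriori} and \eqref{eq:profile} in setting (D). This gives \eqref{eq:main-decay}--\eqref{eq:main-Linf}. Any profile satisfying \eqref{eq:main-L2} has modulus $\lim_{t\to\infty}\abs{a_\delta(t)}$, which determines $c_\delta$. The profile is then the limit of $\ee^{\ii P_\delta(t)c_\delta}a_\delta(t)$, and so it is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Recall that $c_0=\frac12\abs{W_0}^2$. For $c=c_0+\delta c^{(1)}$, Proposition~\ref{prop:expansion} gives
\[
\norm{c_\delta-c}_2\le C\delta^2,\qquad\norm{c_\delta-c}_\infty\le C\abs\delta^{5/4}.
\]
Since $\frac12-\frac29>\frac14$ and $\frac14-\frac29=\frac1{36}$, Proposition~\ref{prop:reduction} and the map $\cU(t)$ yield \eqref{eq:joint1} and \eqref{eq:joint2}. The choice $c=c_0+\delta c^{(1)}+\delta^2c^{(2)}$, together with \eqref{eq:exp2}, yields \eqref{eq:joint3}.
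\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
We have $\delta_nP_{\delta_n}(t_n)=2(1-\ee^{-\lambda_n/2})$. The hypothesis of (i) therefore says that $\delta_n^2P_{\delta_n}(t_n)\to0$, and \eqref{eq:joint1} applies. Changing the coefficient of $c^{(1)}$ by $o(1)$ changes the expression by $o_{L^2}(1)$, because $c^{(1)}\in L^2$ and $W_0\in L^\infty$.

The hypothesis of (ii) forces $\lambda_n\to0$. By (i), the term containing $c^{(1)}$ may be dropped. By \eqref{eq:taylor}, $P_{\delta_n}(t_n)-P^{(m)}_{\delta_n}(t_n)\to0$, and (ii) follows.

Under the hypothesis of (iii), $\delta_n^2P_{\delta_n}(t_n)\to2\tau$ and $\abs{\delta_n}^{5/2}P_{\delta_n}(t_n)\to0$. The claim follows from \eqref{eq:joint3} and $c^{(2)}\in L^2$.
\end{proof}

\begin{thebibliography}{CKSTT02}

\bibitem[BV12]{BV} V. Banica and L. Vega, \emph{Scattering for 1D cubic NLS and singular vortex dynamics}, J. Eur. Math. Soc. \textbf{14} (2012), 209--253.

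\bibitem[Bar84]{Barab} J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{25} (1984), 3270--3273.

\bibitem[Cam64]{Campanato} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 137--160.

\bibitem[CCF25]{CCF} R. Carles, Q. Chauleur and G. Ferriere, \emph{On the dependence of the nonlinear Schr\"odinger flow upon the power of the nonlinearity}, arXiv:2509.26414.

\bibitem[CL26]{CL} Y. Cho and J. Lee, \emph{Scattering across the long-range threshold for one-dimensional nonlinear Schr\"odinger equations}, arXiv:2609.12423.

\bibitem[CKSTT02]{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

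\bibitem[DZ02]{DZpert} P. Deift and X. Zhou, \emph{Perturbation theory for infinite-dimensional integrable systems on the line. A case study}, Acta Math. \textbf{188} (2002), 163--262.

\bibitem[DZ03]{DZ} P. Deift and X. Zhou, \emph{Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space}, Comm. Pure Appl. Math. \textbf{56} (2003), 1029--1077; arXiv:math/0206222.

\bibitem[HKN99]{HKN} N. Hayashi, E. I. Kaikina and P. I. Naumkin, \emph{Large time behavior of solutions to the generalized derivative nonlinear Schr\"odinger equation}, Discrete Contin. Dynam. Systems \textbf{5} (1999), 93--106.

\bibitem[HN98]{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem[IT15]{IT} M. Ifrim and D. Tataru, \emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity \textbf{28} (2015), 2661--2675.

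\bibitem[KM25]{KM1} M. Kawamoto and H. Mizutani, \emph{Modified wave operators for the defocusing cubic nonlinear Schr\"odinger equation in one space dimension with large scattering data}, arXiv:2506.01871.

\bibitem[KM26]{KM2} M. Kawamoto and H. Mizutani, \emph{Large-data modified wave operators for the defocusing nonlinear Schr\"odinger equation in one space dimension with subcritical long-range nonlinearity}, arXiv:2609.12518.

\bibitem[Oza91]{Ozawa} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. \textbf{139} (1991), 479--493.

\bibitem[SW26a]{SW1} J. Shen and Y. Wu, \emph{Modified wave operators for nonlinear Schr\"odinger equations in the full subcritical long range regime}, arXiv:2609.11095.

\bibitem[SW26b]{SW2} J. Shen and Y. Wu, \emph{Modified wave operators for the critical long-range nonlinear Schr\"odinger equation}, arXiv:2611.31754.

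\bibitem[Tsu87]{Tsutsumi} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\bibitem[TY84]{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. \textbf{11} (1984), 186--188.

\end{thebibliography}

\end{document}
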